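# EDP convergence of reversible Markov processes is Mosco convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every Markov process that is reversible with respect to a probability measure we attach a dissipation potential, given by one formula in terms of its Dirichlet form. It is Otto's quadratic potential for diffusions and the cosh potential for jumps. We identify the resulting energy-dissipation functional with a large-deviation rate function. This gives the chain-rule inequality and uniqueness without regularity assumptions. We then prove that these gradient systems converge in the sense of the energy-dissipation principle (EDP) if and only if their Dirichlet forms converge in the sense of Mosco. They are also exactly the EDP limits of Otto structures on metric graphs. As applications, we classify the scaling limits of metric graphs with reservoirs and settle open questions on singular jump kernels and on the Dirichlet-to-Neumann evolution.

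## 1. Introduction

### 1.1 Previous results

Linear equations with detailed balance can be written as gradient flows of the relative entropy. The dissipation potential is quadratic for diffusions [JKO] and of cosh type for jumps [MPR]. Solutions are the zeros of an energy-dissipation functional, whose nonnegativity is the *chain-rule inequality*. *EDP convergence* [LMPR, MMP] means Γ-convergence of the entropies and of the dissipation functionals. It selects a gradient structure for the limit equation, and it can turn a quadratic potential into a cosh potential.

Three questions run through this subject. To my knowledge, the best answers so far are as follows.

**Which processes have such a structure?** It is known for diffusions with a metric structure or a carré du champ [AGS, AES], for metric graphs without and with reservoirs [EFMM, HPiS], and for bounded jump kernels [PRST]. For singular kernels, Hoeksema, Rossi and Tse [HRT] treat bounded densities and the maximal form domain. They leave unbounded densities and other domains open.

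**When does EDP convergence hold?** General stability theorems for entropy flows assume uniform curvature bounds [GMS]. Singular limits have been treated one class of models at a time. Examples are Kramers' problem [AMPSV, PS], membranes [LMPR, FM], fast reactions [MS], tessellations [HT], and three scalings of metric graphs with reservoirs [HPiS]. Most recently, Heinze, Peletier and Schlichting [HPeS] proved the lower bound for a Dirichlet-to-Neumann limit, for densities bounded away from $0$ and $\infty$. They leave general densities and the chain rule open.

**Which limit structures can occur?** The recurring appearance of cosh is surveyed in [PS], but no classification was known.

We answer all three questions for reversible Markov processes with the Boltzmann entropy.

### 1.2 The gradient structure

A **system** is a triple $(X,\pi,\mathcal E)$. Here $X$ is Polish, $\pi\in\mathcal P(X)$, and $\mathcal E$ is a densely defined symmetric Dirichlet form on $L^2(\pi)$, with domain $\mathcal F\ni1$ and $\mathcal E(1)=0$. Nothing else is assumed.

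We write $\mathcal E(f)=\mathcal E(f,f)$, which is $+\infty$ for $f\notin\mathcal F$. The semigroup is $P_t=e^{tA}$, and $P_t(u\pi)=(P_tu)\pi$. Relative entropy is $H(\cdot|\cdot)$, and $\operatorname{Ent}=H(\cdot|\pi)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and $\langle f,\mu\rangle=\int f\,d\mu$.

Our test functions are the **multipliers**
$$\mathcal M=\{\xi\in L^\infty(\pi):\xi\mathcal F\subset\mathcal F\}.$$
For $\mu=g^2\pi$ with $0\le g\in\mathcal F$, and $\xi\in\mathcal M$, define the dual dissipation potential
$$\mathcal R^*(\mu,\xi)=2\mathcal E(g)-2\mathcal E\big(ge^{\xi/2},ge^{-\xi/2}\big).\tag{1}$$
Formally, with $u=g^2$, we have $\mathcal R^*(\mu,-\log u)=2\mathcal E(g)$, and the equation $\dot\mu=D_\xi\mathcal R^*(\mu,-\log u)$ is $\dot u=Au$.

Fix $T>0$. A **curve** is any map $\rho:[0,T]\to\mathcal P(X)$. It is **admissible** if $\rho_t=g_t^2\pi$ with $g_t\ge0$ for all $t$, and $t\mapsto\langle w,\rho_t\rangle$ is continuous for every $w\in L^\infty(\pi)$. Narrowly continuous curves of bounded entropy are admissible.

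For admissible $\rho$ with $\int_0^T\mathcal E(g_t)dt<\infty$, set
$$\mathcal D(\rho)=2\int_0^T\!\mathcal E(g_t)\,dt+\sup\sum_{i=1}^k\Big[\langle\xi_i,\rho_{t_i}-\rho_{t_{i-1}}\rangle-\int_{t_{i-1}}^{t_i}\!\mathcal R^*(\rho_t,\xi_i)\,dt\Big].\tag{2}$$
The supremum is over partitions $\mathbf t=\{0=t_0<\dots<t_k=T\}$ and $\xi_i\in\mathcal M$. It is the dual form of the action $\int\mathcal R(\rho,\dot\rho)dt$. For all other curves, $\mathcal D=\infty$. Section 5 shows that in the standard examples $\mathcal D$ is the usual dissipation functional, minimised over fluxes.

If $\operatorname{Ent}\rho_0<\infty$, the energy-dissipation functional is
$$\mathcal L(\rho)=\operatorname{Ent}\rho_T-\operatorname{Ent}\rho_0+\mathcal D(\rho).$$

Let $\pi_{\mathbf t}$ be the law of the stationary process at the times $\mathbf t$, and put
$$I_{\mathbf t}(\rho)=\min\{H(Q|\pi_{\mathbf t}):Q\text{ has marginals }\rho_{t_0},\dots,\rho_{t_k}\},\qquad I=\sup_{\mathbf t}I_{\mathbf t}.$$
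By the theorems of Sanov and Dawson–Gärtner [DG], $I$ is the rate function, in the product topology, for the empirical measure of independent stationary copies of the process.

**Theorem 1.** For every system and every curve,
$$\operatorname{Ent}\rho_0+\operatorname{Ent}\rho_T+\mathcal D(\rho)=2I(\rho).\tag{3}$$
If $\operatorname{Ent}\rho_0<\infty$, then
$$\mathcal L(\rho)\ge2\sup_{t\le T}H(\rho_t|P_t\rho_0)\ge 0,\tag{4}$$
and $\mathcal L(\rho)=0$ if and only if $\rho_t=P_t\rho_0$ for all $t$.

### 1.3 Convergence

Let $(X^n,\pi^n,\mathcal E^n)$ be systems. Let $\Phi^n:X^n\to X$ be Borel maps into a Polish space, with $\Phi^n_\#\pi^n\to\pi$ narrowly. The maps may be embeddings or coarse-grainings.

Write $\mu^n\to\mu$ if $\Phi^n_\#\mu^n\to\mu$ narrowly. For curves, $\rho^n\to\rho$ means that $\rho^n_t\to\rho_t$ for every $t$ and $\sup_{n,t}\operatorname{Ent}^n\rho_t^n<\infty$.

Consider three properties of a functional $\mathcal D_\infty$ from curves in $\mathcal P(X)$ to $[0,\infty]$.

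* **(LB)** Along any subsequence, $\rho^n\to\rho$ implies $\liminf\mathcal D^n(\rho^n)\ge\mathcal D_\infty(\rho)$.
* **(RS)** If $\rho$ has bounded entropy and $\mathcal D_\infty(\rho)<\infty$, there are $\rho^n\to\rho$ with $\mathcal D^n(\rho^n)\to\mathcal D_\infty(\rho)$ and $\operatorname{Ent}^n\rho^n_t\to\operatorname{Ent}\rho_t$ for every $t$.
* **(CR)** If $\rho$ has bounded entropy and $\mathcal D_\infty(\rho)<\infty$, then $\rho$ is narrowly continuous and $\operatorname{Ent}\rho_T+\mathcal D_\infty(\rho)\ge\operatorname{Ent}\rho_0$.

The entropies always Γ-converge, so the lower bound (LB) and the recovery sequences (RS) together give EDP convergence. Property (CR) is the chain-rule inequality for the limit.

**Theorem 2.** Let $(X,\pi,\mathcal E)$ be a system. The following are equivalent.

* (a) $\mathcal E^n\to\mathcal E$ in the sense of Mosco (recalled in Section 4).
* (b) For each $t>0$, the image under $\Phi^n\times\Phi^n$ of the stationary law at times $0,t$ converges narrowly to the corresponding law for $\mathcal E$.
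* (c) $\mathcal D$ satisfies (LB).
* (d) $\mathcal D$ satisfies (RS).

In that case, every sequence with $\sup_n[\operatorname{Ent}^n\rho^n_0+\mathcal D^n(\rho^n)]<\infty$ has a subsequence converging uniformly in $t$.

**Theorem 3.**

* (a) Suppose some functional $\mathcal D_\infty$ satisfies (LB), (RS) and (CR). Then there is a unique system $(X,\pi,\mathcal E)$ with $\mathcal D_\infty=\mathcal D$ on curves of bounded entropy, and $\mathcal E^n\to\mathcal E$ in the sense of Mosco.
* (b) Every system is such a limit of diffusions on finite metric graphs with Kirchhoff conditions. These have purely quadratic dissipation potentials.

By the Beurling–Deny formula, (1) is always a quadratic term plus a cosh term (Section 5.1). So no other structure can arise as an EDP limit, and all of these do arise.

**Scope.** We treat linear equations with a finite invariant measure. Fluxes are minimised out, as in [LMPR, MMP]. We make no claim about convergence of fluxes or of tilted systems.

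**Ideas used.** The first half of the proof of Theorem 1 is modelled on Kuwada's lemma [GKO], with Schrödinger potentials [Le] in place of the Hopf–Lax semigroup. The second half uses Davies' exponentially twisted semigroups [Da]. Rate functions written as suprema over partitions are standard [DG, Kr], as is Γ-convergence of relative entropies [Ma]. The stability of Dirichlet forms under variational limits goes back to Mosco [Mo].

## 2. Preliminaries

### 2.1 Multipliers

Let $\pi_\tau$ be the symmetric probability measure on $X^2$ with $\int f(x)h(y)\,d\pi_\tau=(f,P_\tau h)$. Put $\bar\nabla f=f(y)-f(x)$ and
$$\mathcal E_\tau(f,h)=\frac1\tau(f,h-P_\tau h)=\frac1{2\tau}\int\bar\nabla f\,\bar\nabla h\,d\pi_\tau .$$
By the spectral theorem, $\mathcal E_\tau(f)\uparrow\mathcal E(f)$ as $\tau\downarrow0$, for every $f\in L^2$.

Let $\|f\|_{\mathcal F}^2=\|f\|^2+\mathcal E(f)$. Let $\|\xi\|_{\mathcal M}$ be $\|\xi\|_\infty$ plus the norm of multiplication by $\xi$ on $\mathcal F$. This is finite for $\xi\in\mathcal M$ by the closed graph theorem. Define
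$$W(v,\xi)=\sup_{\tau>0}\frac1{2\tau}\int v(x)^2(\bar\nabla\xi)^2\,d\pi_\tau .$$
We have $\bar\nabla(\xi v)=v(x)\bar\nabla\xi+\xi(y)\bar\nabla v$. So a bounded $\xi$ lies in $\mathcal M$ exactly when $W(v,\xi)<\infty$ for all $v\in\mathcal F$, and then $W(v,\xi)\le\|\xi\|^2_{\mathcal M}\|v\|^2_{\mathcal F}$. Hence $\mathcal M$ is an algebra that is stable under composition with Lipschitz functions. In particular, (1) is well defined.

Let $\mathsf C^*(s)=4(\cosh(s/2)-1)$. Replacing $\mathcal E$ by $\mathcal E_\tau$ in (1) gives
$$\mathcal R^*(\mu,\xi)=\lim_{\tau\to0}\frac1{2\tau}\int g(x)g(y)\,\mathsf C^*(\bar\nabla\xi)\,d\pi_\tau .$$
Thus $\mathcal R^*(\mu,\cdot)$ is convex and even, and
$$0\le\mathcal R^*(\mu,\xi)\le\cosh(\|\xi\|_\infty)\,W(g,\xi).\tag{5}$$
Along an admissible curve, $t\mapsto g_t\in L^2$ is Borel by Pettis' theorem. So the integrals in (2) make sense.

**Lemma 4.** If $f\in D(A)$ and $f,Af\in L^\infty$, then $f\in\mathcal M$.

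*Proof.* We have the pointwise identity
$$(\bar\nabla(fv))^2=\bar\nabla f\,\bar\nabla(fv^2)+f(x)f(y)(\bar\nabla v)^2.$$
Since $\|f-P_\tau f\|_\infty\le\tau\|Af\|_\infty$, it gives
$$\mathcal E_\tau(fv)\le\|Af\|_\infty\|f\|_\infty\|v\|^2+\|f\|_\infty^2\mathcal E(v).$$
Let $\tau\to0$. ∎

### 2.2 Entropic costs

We use standard facts about relative entropy: the Donsker–Varadhan formula, joint lower semicontinuity, compactness of sublevel sets, monotonicity under maps, and Pinsker's inequality. Splitting according to whether $d\mu/dm>N$ gives, for probability measures $\mu,m$ and $N>1$,
$$\int|w|\,d\mu\le N\int|w|\,dm+\|w\|_\infty\frac{H(\mu|m)+1}{\log N}.\tag{6}$$

Let $S_\tau(\mu,\nu)$ be the minimum of $H(\gamma|\pi_\tau)$ over couplings $\gamma$ of $\mu$ and $\nu$. It is symmetric and at least $\max(\operatorname{Ent}\mu,\operatorname{Ent}\nu)$. For $\operatorname{Ent}\mu<\infty$, put
$$c_\tau(\mu,\nu)=S_\tau(\mu,\nu)-\operatorname{Ent}\mu .$$
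Let $C_+$ be the set of bounded continuous functions with positive infimum.

**Lemma 5.** Let $\operatorname{Ent}\mu<\infty$.

1. $c_\tau(\mu,\nu)=\sup_{f\in C_+}[\langle\log f,\nu\rangle-\langle\log P_\tau f,\mu\rangle]$. The supremum is unchanged if bounded Borel $f$ with positive infimum are allowed.
2. $c_\tau(\mu,\nu)\ge H(\nu|P_\tau\mu)$, and $c_\tau(\mu,P_\tau\mu)=0$.
3. If all $\operatorname{Ent}\rho_{t_i}$ are finite and $\tau_i=t_i-t_{i-1}$, then
$$I_{\mathbf t}(\rho)=\operatorname{Ent}\rho_0+\sum_ic_{\tau_i}(\rho_{t_{i-1}},\rho_{t_i}).$$

*Proof.* 1. The functional $S_\tau$ is convex with narrowly compact sublevel sets. Its conjugate at $(\varphi,\psi)\in C_b^2$ is $\log(e^\varphi,P_\tau e^\psi)$. By the Fenchel–Moreau theorem,
$$S_\tau(\mu,\nu)=\sup_{\varphi,\psi}\big[\langle\varphi,\mu\rangle+\langle\psi,\nu\rangle-\log(e^\varphi,P_\tau e^\psi)\big].$$
By Donsker–Varadhan, the bracket is at most $S_\tau(\mu,\nu)$ for bounded Borel $\psi$ too. By the same formula, its supremum over $\varphi$ is $\operatorname{Ent}\mu+\langle\psi,\nu\rangle-\langle\log P_\tau e^\psi,\mu\rangle$.

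2. Jensen's inequality gives $\langle\log P_\tau f,\mu\rangle\le\log\langle f,P_\tau\mu\rangle$, which proves the first claim. For the second, use the coupling $u(x)\pi_\tau$, where $\mu=u\pi$.

3. For $f_i\in C_+$, let $G=\prod_if_i(x_i)/P_{\tau_i}f_i(x_{i-1})$. Then $G\pi_{\mathbf t}$ is a probability measure with first marginal $\pi$. Any competitor $Q$ of finite entropy therefore satisfies
$$H(Q|\pi_{\mathbf t})=H(Q|G\pi_{\mathbf t})+\int\log G\,dQ\ge\operatorname{Ent}\rho_0+\int\log G\,dQ .$$
Optimising the $f_i$ gives "$\ge$".

For "$\le$", write $\rho_{t_i}=u_i\pi$ and let $r_i\pi_{\tau_i}$ be optimal couplings. Their Markov gluing has density $u_0(x_0)\prod_ir_i(x_{i-1},x_i)/u_{i-1}(x_{i-1})$, and its entropy is the stated sum. ∎

For $\mu,\nu$ of finite entropy, put
$$d_\tau(\mu,\nu)=c_\tau(\mu,\nu)+c_\tau(\nu,\mu)=2S_\tau(\mu,\nu)-\operatorname{Ent}\mu-\operatorname{Ent}\nu\ge0 .$$
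Let $\rho$ have finite entropy at all times. Let $B_{[a,b]}(\rho)$ be the supremum of $\sum_id_{\tau_i}(\rho_{t_{i-1}},\rho_{t_i})$ over partitions of $[a,b]$. Lemma 5(3) gives
$$2I(\rho)=\operatorname{Ent}\rho_0+\operatorname{Ent}\rho_T+B_{[0,T]}(\rho).\tag{7}$$

## 3. Proof of Theorem 1

Let $\mathcal D_{[a,b]}$ denote (2) on the interval $[a,b]$. Both $\mathcal D$ and $B$ are nonnegative and superadditive over adjacent intervals.

### Step 1: the inequality "$\ge$" in (3)

Assume $\operatorname{Ent}\rho_0+\mathcal D(\rho)<\infty$. We claim that for $a<b$ and bounded Borel $f,h$ with positive infimum,
$$\mathcal D_{[a,b]}(\rho)\ge\langle\log f,\rho_b\rangle-\langle\log P_{b-a}f,\rho_a\rangle+\langle\log h,\rho_a\rangle-\langle\log P_{b-a}h,\rho_b\rangle.\tag{8}$$
We may assume $Af,Ah\in L^\infty$. Indeed, replace $f$ by $\varepsilon^{-1}\int_0^\varepsilon P_sf\,ds$, do the same for $h$, and let $\varepsilon\to0$ using $\rho_a,\rho_b\ll\pi$.

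Set
$$f_s=P_{b-s}f,\qquad h_s=P_{s-a}h,\qquad\xi_s=\log\frac{f_s}{h_s},\qquad\alpha_s=\partial_s\xi_s=-\frac{Af_s}{f_s}-\frac{Ah_s}{h_s}.$$
By Lemma 4, $\xi_s\in\mathcal M$. The function $s\mapsto\alpha_s$ is bounded in $L^\infty$ and continuous in $L^2$.

Let $\mu=g^2\pi\in\mathcal P(X)$ with $0\le g\in\mathcal F$. The arithmetic–geometric mean inequality gives
$$2\,(ge^{-\xi_s/2})(x)\,(ge^{\xi_s/2})(y)\le g(x)^2\frac{f_s(y)}{f_s(x)}+g(y)^2\frac{h_s(x)}{h_s(y)}.$$
Integrating against $\pi_\tau$, we obtain
$$2\mathcal E_\tau(ge^{-\xi_s/2},ge^{\xi_s/2})\ge\Big\langle\frac{f_s-P_\tau f_s}{\tau f_s}+\frac{h_s-P_\tau h_s}{\tau h_s},\mu\Big\rangle .$$
As $\tau\to0$, the integrand on the right stays bounded and converges in measure. Hence
$$2\mathcal E(g)-\mathcal R^*(\mu,\xi_s)\ge\langle\alpha_s,\mu\rangle.\tag{9}$$

Take a partition of $[a,b]$ and use $\xi_{t_i}$ as the $i$-th test function in (2). Inequality (9) and summation by parts give
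$$\mathcal D_{[a,b]}(\rho)\ge\langle\xi_b,\rho_b\rangle-\langle\xi_a,\rho_a\rangle+\sum_i\int_{t_{i-1}}^{t_i}\big[\langle\alpha_{t_i},\rho_t\rangle-\langle\alpha_t,\rho_{t_{i-1}}\rangle\big]dt .$$
The densities $g_t^2$ form a weakly compact subset of $L^1$, so they are uniformly integrable. Therefore $(s,t)\mapsto\langle\alpha_s,\rho_t\rangle$ is jointly continuous, and the sum tends to zero with the mesh. This proves (8).

Taking $a=0$ and $h=1$, Lemma 5(1) gives
$$\operatorname{Ent}\rho_b\le S_b(\rho_0,\rho_b)\le\operatorname{Ent}\rho_0+\mathcal D(\rho).\tag{10}$$
So the entropy is finite at all times. Optimising (8) over $f$ and $h$ now gives $d_{b-a}(\rho_a,\rho_b)\le\mathcal D_{[a,b]}(\rho)$. Thus $B_{[0,T]}\le\mathcal D$, and (7) completes the step.

### Step 2: the inequality "$\le$" in (3)

Assume $I(\rho)<\infty$. Then $\operatorname{Ent}\rho_t\le I(\rho)$, and $S_{t-s}(\rho_s,\rho_t)\le I(\rho)$ for $s<t$. Apply (6) to $\bar\nabla w$, with an optimal coupling and $m=\pi_{t-s}$. For bounded $w$ this gives
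$$|\langle w,\rho_t-\rho_s\rangle|\le N\sqrt{2(w,w-P_{t-s}w)}+2\|w\|_\infty\frac{I(\rho)+1}{\log N}.\tag{11}$$
So $\rho$ is admissible.

*A lower bound for $d_\tau$.* For $\xi\in\mathcal M$ and $\|g\|=1$, define
$$q_\tau(g,\xi)=1-\|e^{-\xi/2}P_{\tau/2}(e^{\xi/2}g)\|^2 .$$
Let $\mu=g^2\pi$ and $\nu=\tilde g^2\pi$ have finite entropy. Put $v=ge^{-\xi/2}$ and $\tilde v=\tilde ge^{\xi/2}$. Apply the inequality $r\log r\ge r\log z+r-z$, where $r$ is the density of a coupling and $z=v(x)\tilde v(y)$. This gives
$$S_\tau(\mu,\nu)\ge\langle\log v,\mu\rangle+\langle\log\tilde v,\nu\rangle+1-(v,P_\tau\tilde v).$$
Moreover,
$$2(v,P_\tau\tilde v)=2\big(e^{\xi/2}P_{\tau/2}v,\,e^{-\xi/2}P_{\tau/2}\tilde v\big)\le\|e^{\xi/2}P_{\tau/2}v\|^2+\|e^{-\xi/2}P_{\tau/2}\tilde v\|^2 .$$
Since $2\langle\log v,\mu\rangle=\operatorname{Ent}\mu-\langle\xi,\mu\rangle$ and $2\langle\log\tilde v,\nu\rangle=\operatorname{Ent}\nu+\langle\xi,\nu\rangle$, we get
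$$d_\tau(\mu,\nu)\ge\langle\xi,\nu-\mu\rangle+q_\tau(g,-\xi)+q_\tau(\tilde g,\xi).\tag{12}$$

*The limit of $q_\tau/\tau$.* Let $g\in\mathcal F$ and $w_s=P_s(e^{\xi/2}g)$. Then $s\mapsto w_s$ is continuous in $\mathcal F$, with $\|w_s\|_{\mathcal F}\le\|w_0\|_{\mathcal F}$. Differentiating $\|e^{-\xi/2}w_s\|^2$ gives
$$q_\tau(g,\xi)=2\int_0^{\tau/2}\mathcal E(e^{-\xi}w_s,w_s)\,ds .$$
Because $e^{-\xi}$ and $e^{\xi/2}$ are multipliers, it follows that
$$\frac{|q_\tau(g,\xi)|}{\tau}\le C_\xi\|g\|_{\mathcal F}^2,\qquad\frac{q_\tau(g,\xi)}{\tau}\to\mathcal E(ge^{-\xi/2},ge^{\xi/2})\quad(\tau\to0).\tag{13}$$

*Averaging over partitions.* Fix $a<b$ and $\tau<b-a$. For $s\in[0,\tau)$, sum (12) over consecutive points of $(a+s+\tau\mathbb Z)\cap[a,b]$. The sum is at most $B_{[a,b]}$, because $d\ge0$. Averaging over $s$ gives
$$B_{[a,b]}(\rho)\ge\frac1\tau\int_a^{b-\tau}\big[\langle\xi,\rho_{t+\tau}-\rho_t\rangle+q_\tau(g_t,-\xi)+q_\tau(g_{t+\tau},\xi)\big]dt .$$
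First take $\xi=0$. Since $q_\tau(g,0)=\tau\mathcal E_\tau(g)$, Fatou's lemma gives $2\int_a^b\mathcal E(g_t)dt\le B_{[a,b]}<\infty$.

For general $\xi$, (13) now permits dominated convergence as $\tau\to0$:
$$B_{[a,b]}(\rho)\ge\langle\xi,\rho_b-\rho_a\rangle+\int_a^b\big[2\mathcal E(g_t)-\mathcal R^*(\rho_t,\xi)\big]dt .$$
Summing over a partition gives $\mathcal D\le B_{[0,T]}$. With (7), this proves (3).

### Step 3: the remaining claims

By (3) and Lemma 5(2), for $0<t\le T$,
$$\mathcal L(\rho)=2\big(I(\rho)-\operatorname{Ent}\rho_0\big)\ge2c_t(\rho_0,\rho_t)\ge2H(\rho_t|P_t\rho_0).$$
Conversely, if $\rho_t=P_t\rho_0$, then Lemma 5(2),(3) give $I(\rho)=\operatorname{Ent}\rho_0$, so $\mathcal L(\rho)=0$. ∎

## 4. Proof of Theorems 2 and 3(a)

### 4.1 Mosco convergence and (a)⇔(b)

We use the framework of Kuwae and Shioya [KS]. For $\psi\in C_b(X)$, write $\psi^n=\psi\circ\Phi^n$. Let $f^n\in L^2(\pi^n)$ and $f\in L^2(\pi)$.

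* $f^n\rightharpoonup f$ means that $\|f^n\|$ is bounded and $(f^n,\psi^n)\to(f,\psi)$ for all $\psi\in C_b$.
* $f^n\to f$ means in addition that $\|f^n\|\to\|f\|$. Equivalently, $\limsup_n\|f^n-\psi^n\|$ tends to $0$ as $\psi\in C_b$ tends to $f$ in $L^2(\pi)$.

Mosco convergence means two things. First, $f^n\rightharpoonup f$ implies $\liminf\mathcal E^n(f^n)\ge\mathcal E(f)$. Second, every $f$ admits $f^n\to f$ with $\mathcal E^n(f^n)\to\mathcal E(f)$.

For uniformly bounded operators, $K^n\to K$ means that $f^n\to f$ implies $K^nf^n\to Kf$. It suffices to check this for $f^n=\psi^n$. This convergence is preserved by sums and products, and multiplication by $\psi^n$ converges to multiplication by $\psi$.

By [KS, Theorem 2.4], Mosco convergence is equivalent to $P^n_t\to P_t$ for all $t>0$.

So (a) implies convergence of all finite-dimensional stationary laws: product test functions converge, and the marginals are tight. In particular, (b) holds.

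Conversely, (b) gives $P_t^n\psi^n\rightharpoonup P_t\psi$. It also gives
$$\|P^n_t\psi^n\|^2=(\psi^n,P^n_{2t}\psi^n)\to\|P_t\psi\|^2.\tag{14}$$
Hence (a) holds.

### 4.2 Compactness under (a)

Suppose $I^n(\rho^n)$ is bounded. By (3) and (10), this holds under the bound in the theorem.

The measures $\Phi^n_\#\rho^n_t$ have bounded entropy relative to the tight family $\Phi^n_\#\pi^n$. By (6), they are tight. The quantity $(w,w-P^n_\tau w)$ increases with $\tau$, so (11) gives
$$\limsup_n\sup_{|t-s|\le\delta}|\langle\psi^n,\rho^n_t-\rho^n_s\rangle|\le N\sqrt{2(\psi,\psi-P_\delta\psi)}+\frac{C_\psi}{\log N}.$$
Let $\delta\to0$ and then $N\to\infty$. The Arzelà–Ascoli theorem yields a uniformly convergent subsequence.

### 4.3 (a)⇒(c)

We claim that if $\mu^n\to\mu$, $\nu^n\to\nu$ and $\operatorname{Ent}^n\mu^n$ is bounded, then
$$\liminf c^n_\tau(\mu^n,\nu^n)\ge c_\tau(\mu,\nu).\tag{15}$$
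Note that $\operatorname{Ent}\mu\le\liminf\operatorname{Ent}^n\mu^n<\infty$. By Lemma 5(1), it suffices to show that
$$\langle\log P^n_\tau\psi^n,\mu^n\rangle\to\langle\log P_\tau\psi,\mu\rangle\qquad\text{for }\psi\in C_+.$$
Choose $\chi\in C_+$ with the same bounds as $\psi$ and close to $P_\tau\psi$ in $L^2(\pi)$. Then $\|P^n_\tau\psi^n-\chi^n\|\to\|P_\tau\psi-\chi\|$. By (6), we may replace $P^n_\tau\psi^n$ by $\chi^n$, and $P_\tau\psi$ by $\chi$, with an arbitrarily small error in the limit. Since $\langle\log\chi^n,\mu^n\rangle\to\langle\log\chi,\mu\rangle$, (15) follows.

On curves of bounded entropy, (3) and (7) give $\mathcal D=B_{[0,T]}$, and likewise for $\mathcal D^n$. This is a supremum of finite sums of terms $c_\tau$. So (15) implies (LB).

### 4.4 (a)⇒(d)

Let $I(\rho)<\infty$. Let $\mathbf t_k$ be the $k$-th dyadic partition, and let $Q_k$ attain $I_{\mathbf t_k}(\rho)$. Choose a bounded continuous probability density $G_k$, with positive infimum, such that
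$$\|G_k\pi_{\mathbf t_k}-Q_k\|_{TV}\le1/k,\qquad H(G_k\pi_{\mathbf t_k}|\pi_{\mathbf t_k})\le I(\rho)+1/k .$$
To obtain it, truncate the density of $Q_k$ above and below, approximate almost everywhere by continuous functions with the same bounds, and normalise.

Let $\mathbf P^n$ be the law of the $n$-th stationary process on $(X^n)^{[0,T]}$. Define the probability measure
$$\mathbf Q^{n,k}=Z_{n,k}^{-1}\,G_k\big((\Phi^nx_t)_{t\in\mathbf t_k}\big)\,\mathbf P^n ,$$
and let $\rho^{n,k}$ be its curve of marginals.

Finite-dimensional laws converge. So as $n\to\infty$,
$$I^n(\rho^{n,k})\le H(\mathbf Q^{n,k}|\mathbf P^n)\to H(G_k\pi_{\mathbf t_k}|\pi_{\mathbf t_k}),$$
and the marginals at the times $\mathbf t_k$ converge to those of $G_k\pi_{\mathbf t_k}$.

A diagonal choice $\rho^n=\rho^{n,k(n)}$ therefore satisfies $\limsup I^n(\rho^n)\le I(\rho)$, and $\rho^n_t\to\rho_t$ at dyadic times. By Section 4.2 and continuity of $\rho$, we have $\rho^n\to\rho$.

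Fix $t$ and a partition $\mathbf t$ with $t_m=t$. By Lemma 5(3) and the symmetry of $S_\tau$,
$$I_{\mathbf t}(\rho)-\operatorname{Ent}\rho_t=\sum_{i\le m}c_{\tau_i}(\rho_{t_i},\rho_{t_{i-1}})+\sum_{i>m}c_{\tau_i}(\rho_{t_{i-1}},\rho_{t_i}).$$
The same identity holds for $\rho^n$, so (15) gives
$$\limsup\operatorname{Ent}^n\rho^n_t\le\operatorname{Ent}\rho_t+I(\rho)-I_{\mathbf t}(\rho).$$
Since $I_{\mathbf t}$ increases under refinement, the last difference can be made arbitrarily small. With lower semicontinuity, this shows that the entropies converge at every time. Then (3) gives $\limsup\mathcal D^n(\rho^n)\le\mathcal D(\rho)$, and (LB) gives convergence.

### 4.5 (d)⇒(a)

Let $\psi\in C_+$ be a probability density. Put $\rho_t=(P_t\psi)\pi$ and $\mu^n=Z_n^{-1}\psi^n\pi^n$, where the normalisation satisfies $Z_n\to1$. A recovery sequence for $\rho$ satisfies $\mathcal L^n(\rho^n)\to0$ and
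$$H(\rho^n_0|\mu^n)=\operatorname{Ent}^n\rho^n_0-\langle\log\psi^n,\rho^n_0\rangle+\log Z_n\to0 .$$
By (4) and Pinsker's inequality, $\|\rho^n_t-P^n_t\mu^n\|_{TV}\to0$. Hence $P^n_t\psi^n\rightharpoonup P_t\psi$ for $t\le T$.

Such $\psi$ span $C_b$. So (14) gives $P^n_t\to P_t$ for $t\le T/2$, and the semigroup property extends this to all $t$.

### 4.6 (c)⇒(a) and Theorem 3(a)

**Lemma 6.** Let $\mathcal D_\infty$ satisfy (LB) and (CR). Then every subsequence has a further subsequence along which $\mathcal E^n$ Mosco converges to the form of some system $(X,\pi,\tilde{\mathcal E})$. Moreover, for each probability density $\psi\in C_+$, the curve $\rho_t=(\tilde P_t\psi)\pi$ satisfies
$$\operatorname{Ent}\rho_T+\mathcal D_\infty(\rho)=\operatorname{Ent}\rho_0 .$$

*Proof.* By tightness, pass to a subsequence along which $(\Phi^n\times\Phi^n)_\#\pi^n_t$ converges for rational $t>0$. By the spectral theorem,
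$$|\partial_t(\varphi^n,P^n_t\psi^n)|\le\|\varphi\|_\infty\|\psi\|_\infty/t.\tag{16}$$
So these laws converge for every $t>0$. Their limits are symmetric couplings of $\pi$ with itself. They define self-adjoint Markov operators $K_t$ on $L^2(\pi)$, with spectrum in $[0,1]$, such that $P^n_t\psi^n\rightharpoonup K_t\psi$. Put $K_0=1$.

Let $\psi$ and $\mu^n$ be as in Section 4.5. Then $\rho^n_t=P^n_t\mu^n$ converges to $\rho_t=(K_t\psi)\pi$. By Theorem 1,
$$\operatorname{Ent}^n\rho^n_T+\mathcal D^n(\rho^n)=\operatorname{Ent}^n\mu^n\to\operatorname{Ent}\rho_0 .$$
So (LB) gives $\mathcal D_\infty(\rho)<\infty$, and with (CR),
$$\operatorname{Ent}\rho_T\le\liminf\operatorname{Ent}^n\rho^n_T\le\limsup\operatorname{Ent}^n\rho^n_T\le\operatorname{Ent}\rho_0-\mathcal D_\infty(\rho)\le\operatorname{Ent}\rho_T .$$
Equality therefore holds throughout.

The densities $f^n$ of $\rho^n_T$ and $f$ of $\rho_T$ take values in some interval $[\delta,1/\delta]$. For continuous $\chi$ with values in this interval, convergence of the entropies gives
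$$\frac\delta2\|f^n-\chi^n\|^2\le\int\Big(f^n\log\frac{f^n}{\chi^n}-f^n+\chi^n\Big)d\pi^n\to\int\Big(f\log\frac f\chi-f+\chi\Big)d\pi\le\frac{\|f-\chi\|^2}{2\delta}.$$
Letting $\chi\to f$ shows that $f^n\to f$. Hence $P^n_T\to K_T$.

Approximate $s\mapsto s^{t/T}$ uniformly on $[0,1]$ by polynomials. This gives $P^n_t=(P^n_T)^{t/T}\to K_T^{t/T}$ for all $t>0$. So $K_t=K_T^{t/T}$ is a semigroup.

By (CR), each curve $\rho$ above is continuous at $0$. So this semigroup is weakly continuous, and hence strongly continuous. It is therefore the semigroup $\tilde P_t$ of a system, and Mosco convergence follows. ∎

*Proof of (c)⇒(a).* By Theorem 1, $\mathcal D$ satisfies (CR). Apply Lemma 6 with $\mathcal D_\infty=\mathcal D$. The curves $(\tilde P_t\psi)\pi$ are zeros of $\mathcal L$, so $\tilde P_t=P_t$ by Theorem 1. Thus every subsequence has a further subsequence satisfying (b). So (b), and hence (a), holds. This completes the proof of Theorem 2. ∎

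*Proof of Theorem 3(a).* Take a subsequence and a form $\tilde{\mathcal E}$ from Lemma 6. Along this subsequence, both $\mathcal D_\infty$ and $\tilde{\mathcal D}$ satisfy (LB) and (RS). Applying the lower bound of each to the recovery sequences of the other shows that they agree on curves of bounded entropy.

So $\tilde{\mathcal D}$ satisfies (LB) for the whole sequence, and Theorem 2 gives Mosco convergence. Any form with the stated property is a Mosco limit for the same reason, which proves uniqueness. ∎

## 5. Relation to the usual formulation

### 5.1 Quadratic plus cosh

Suppose $\mathcal E$ is regular on a locally compact space, and use quasi-continuous representatives. The Beurling–Deny formula [FOT, §3.2] reads
$$\mathcal E(f)=\int d\Gamma^c(f)+\frac12\iint(\bar\nabla f)^2\,dJ .$$
Here $\Gamma^c$ is the local energy measure and $J$ is the jump measure. There is no killing term, because $\mathcal E(1)=0$. Then
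$$\mathcal R^*(g^2\pi,\xi)=\frac12\int g^2\,d\Gamma^c(\xi)+\frac12\iint g(x)g(y)\,\mathsf C^*(\bar\nabla\xi)\,dJ.\tag{17}$$
For bounded $g$, this follows from the Leibniz and chain rules for $\Gamma^c$ and from expanding the jump term. For general $g$, use $g\wedge N\to g$ in $\mathcal F$ on the left and monotone convergence on the right.

Every system has a regular representation [FOT, Appendix A.4]. That is, there is an algebra isomorphism from $\mathcal F\cap L^\infty$ onto the corresponding algebra of a regular form, preserving the form and the $L^2$ and $L^\infty$ norms. So (17) always holds after this change of state space.

### 5.2 Smooth test functions

Call a subspace $\mathcal C\subset\mathcal M$ a **test core** if every $\xi\in\mathcal M$ is the $\mathcal F$-limit of a sequence in $\mathcal C$ that is bounded in $\|\cdot\|_{\mathcal M}$.

**Proposition 7.** The supremum in (2) may be restricted to $\xi_i$ in any test core.

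*Proof.* Let $\xi^{(k)}\to\xi$ be such a sequence, and put $\zeta_k=\xi^{(k)}-\xi$. Then
$$W(g,\zeta_k)^{1/2}\le N\mathcal E(\zeta_k)^{1/2}+\|\zeta_k\|_{\mathcal M}\|g-g\wedge N\|_{\mathcal F},$$
so $W(g,\zeta_k)\to0$. By convexity, for $0<\theta<1$,
$$\mathcal R^*(\mu,\xi^{(k)})\le(1-\theta)\mathcal R^*\big(\mu,\tfrac{\xi}{1-\theta}\big)+\theta\mathcal R^*\big(\mu,\tfrac{\zeta_k}\theta\big).$$
Using (5), let $k\to\infty$ and then $\theta\to0$. This gives $\limsup_k\mathcal R^*(\mu,\xi^{(k)})\le\mathcal R^*(\mu,\xi)$.

By (5), these quantities are at most $C\|g\|_{\mathcal F}^2$, so the inequality can be integrated in time. The linear terms in (2) converge by bounded convergence. ∎

Three cases cover the usual examples.

* If $\mathcal F\subset L^\infty$, as for finite chains and metric graphs, then $\mathcal M=\mathcal F$ with equivalent norms. Every dense subspace is a test core.
* If $\mathcal F=H^s(\mathbb T^d)$ with $0\le s\le1$, smooth functions form a test core. Mollification averages translations, so it keeps multiplier norms bounded.
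* If $\mathcal F=H^1(\Omega)$ for a bounded Lipschitz domain, $C^\infty(\bar\Omega)$ is a test core. Extend the multiplier by a partition of unity and reflection, then mollify.

### 5.3 Fluxes

Fix an admissible curve with $\int\mathcal E(g_t)dt<\infty$ and a test core $\mathcal C$. In the continuity-equation format of [PS, HPiS], one has
$$\mathcal R^*(\rho_t,\xi)=\int_Y\Psi_y^*(\partial\xi(y))\,\sigma_t(dy)\qquad(\xi\in\mathcal C).$$
Here $\partial$ is linear and $\sigma_t(dy)dt$ is σ-finite. The function $\Psi^*_y(s)$ equals $s^2/2$ on a measurable part of $Y$ and $\mathsf C^*(s)$ on the rest. Let $\Psi_y$ be its convex conjugate.

**Proposition 8.** The supremum in (2) equals the minimum of $\iint\Psi(v)\,d\sigma_t\,dt$ over fluxes $j_t=v_t\sigma_t$ that satisfy
$$\langle\xi,\rho_t-\rho_s\rangle=\int_s^t\!\!\int\partial\xi\,dj_r\,dr\qquad(\xi\in\mathcal C,\ s<t),$$
with $\min\emptyset=\infty$.

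*Proof.* Young's inequality shows that the supremum is at most the cost of any flux.

Suppose the supremum $\mathcal A$ is finite. On $\mathcal C$-valued step functions, the linear functional $\Lambda(\xi)=\sum_i\langle\xi_i,\rho_{t_i}-\rho_{t_{i-1}}\rangle$ satisfies
$$\Lambda(\xi)\le\mathcal A+\iint\Psi^*(\partial\xi).$$
By scaling, $\Lambda$ depends only on $z=\partial\xi$. The Hahn–Banach theorem extends it, with the same convex bound, to the space of all $z$ such that $\iint\Psi^*(\lambda z)<\infty$ for every $\lambda$.

The dual of this space is the Orlicz space $L^\Psi$ [RR, Chapter IV]. So $\Lambda(z)=\iint zv$ for some $v$. This $v$ solves the continuity equation, and
$$\iint\Psi(v)=\sup_z\iint\big(zv-\Psi^*(z)\big)\le\mathcal A .\qquad∎$$

Thus $\mathcal D(\rho)=\min_j\mathcal D(\rho,j)$. Our lower bounds therefore hold for every choice of flux.

## 6. Applications

### 6.1 Scaling limits of metric graphs with reservoirs

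Fix a finite graph with vertex set $V$. Give each edge $e$ an interval $[0,\ell_e]$ and a positive continuous probability density $p_e$. On $X_0=V\sqcup\bigsqcup_e[0,\ell_e]$, consider the probability measure $\sum_v\omega_v\delta_v+\sum_em_ep_e\,dx$ and the form
$$\mathcal Q(f)=\sum_ea_e\int_0^{\ell_e}|f_e'|^2p_e\,dx+\sum_e\sum_{v\in e}\kappa_{ev}\big(f_e(v)-f_v\big)^2.\tag{18}$$
Here $m_e,a_e\in(0,\infty)$. Each vertex is either a reservoir ($\omega_v>0$ and $0<\kappa_{ev}<\infty$) or a Kirchhoff vertex ($\omega_v=0$ and $\kappa_{ev}=\infty$). We use the convention $\infty\cdot0=0$.

The model of [HPiS] corresponds to
$$\pi^e=m_ep_e,\qquad a_e=d^em_e,\qquad\kappa_{ev}=k^e_v\sqrt{\pi^e(v)\,\omega_v}.$$
By Section 5, $\mathcal D$ is then the dissipation functional used in [HPiS, §5], minimised over fluxes.

Take any sequence of parameters. After passing to a subsequence, all of them converge in $[0,\infty]$. Denote the limits by $\omega_v,m_e,a_e,\kappa_{ev}$, and the limit measure on $X_0$ by $\tilde\pi$. Call $e$ *frozen* if $a_e=0$.

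Let $\Phi:X_0\to X$ be the following quotient map. It collapses each edge with $a_e=\infty$ to a point. It also glues the endpoint of a non-frozen edge $e$ to $v$ whenever $\kappa_{ev}=\infty$. Put $\pi=\Phi_\#\tilde\pi$.

Let $\mathcal Q_\infty$ be (18) with the limit parameters, omitting all terms that involve a frozen edge. It is defined on functions that are $L^2$ on frozen edges and $H^1$ on the others.

**Theorem 9.** The gradient systems satisfy (LB) and (RS), with limit the system $(X,\pi,\mathcal E)$ given by
$$\mathcal E(f)=\inf\{\mathcal Q_\infty(\tilde f):\tilde f=f\circ\Phi\ \ \tilde\pi\text{-a.e.}\}.$$

*Proof.* By Theorem 2, it suffices to prove Mosco convergence.

*Lower bound.* Let $f^n\rightharpoonup f$ with $\mathcal Q^n(f^n)$ bounded. Group the vertices and non-frozen edges into clusters, joined by the contacts with $\kappa_{ev}>0$. On each cluster, $f^n$ is bounded in $H^1$ modulo one additive constant.

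If the cluster has positive $\tilde\pi$-mass, the $L^2$ bound controls this constant. Otherwise we subtract the constant. This changes no term that has a positive coefficient in $\mathcal Q_\infty$.

A subsequence now converges weakly in $H^1$ and uniformly on the clusters, and weakly in $L^2$ on the frozen edges of positive mass. Call the limit $\tilde f$, and set it to zero on the remaining edges. Then $\mathcal Q_\infty(\tilde f)\le\liminf\mathcal Q^n(f^n)$. In particular, $\tilde f$ factors through $\Phi$.

By Cauchy–Schwarz, parts of vanishing mass contribute $o(1)$ to $(f^n,\psi\circ\Phi)$. Hence $\tilde f=f\circ\Phi$ holds $\tilde\pi$-almost everywhere.

*Upper bound.* Let $\mathcal Q_\infty(\tilde f)<\infty$. On each frozen edge, approximate $\tilde f$ in $L^2$ by $H^1$ functions whose endpoint values equal the adjacent vertex values. Each modified function has the form $\psi\circ\Phi$ with $\psi\in C(X)$, and it satisfies $\mathcal Q^n(\psi\circ\Phi)\to\mathcal Q_\infty(\tilde f)$. A diagonal argument gives a recovery sequence.

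As a Mosco limit, $\mathcal E$ is lower semicontinuous. By its definition it is quadratic, Markovian and densely defined, with $\mathcal E(1)=0$. So it defines a system. ∎

The three limit systems of [HPiS] are the cases ($\omega_v=0$, $\kappa_{ev}=\infty$), ($a_e=\infty$) and ($a_e=\infty$, $m_e=0$).

It is suggested in [HPiS, §5.3 and §7] that the fast-diffusion limit and the combinatorial limit commute. Theorem 9 shows that they do not.

**Corollary 10.** In the model of [HPiS], replace $d^e$ by $d^e/\delta$, $\pi^e$ by $\varepsilon\pi^e$ and $k^e_v$ by $k^e_v/\sqrt\varepsilon$, and renormalise the total mass. Let $\varepsilon,\delta\to0$ with $\delta/\varepsilon\to\theta\in[0,\infty]$. Put $Z=\sum_v\omega_v$. Then the EDP limit is the Markov chain on $V$ with masses $\omega_v/Z$ and, for $e=vw$, conductances
$$b_{vw}=\frac1Z\Big(\frac1{\kappa_{ev}}+\theta\int_0^{\ell_e}\frac{dx}{d^e\pi^e(x)}+\frac1{\kappa_{ew}}\Big)^{-1}.$$
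All quantities on the right are the unscaled ones.

*Proof.* Up to the normalisation, $\kappa_{ev}$ is unchanged, $a_e$ is multiplied by $\varepsilon/\delta$, and $m_e\to0$. The infimum in Theorem 9 therefore adds three resistances in series. ∎

The iterated limit computed in [HPiS] is the system with $\theta=0$. The joint scaling $\delta=\varepsilon$ proposed there has $\theta=1$, and its conductances are strictly smaller.

### 6.2 Proof of Theorem 3(b)

By (16), condition (b) of Theorem 2 need only be checked for rational $t$. It is then a convergence in the metrisable space $\mathcal P(X^2)^{\mathbb Q_{>0}}$, so successive approximations can be combined by a diagonal argument. We use three.

First, $\exp(t(P_\tau-1)/\tau)\to P_t$ strongly as $\tau\to0$, by the spectral theorem.

Second, fix $\tau$. Take finite Borel partitions of $X$ in which the cells of diameter greater than $1/n$ have total mass at most $1/n$. Let $\Pi^n$ be the corresponding conditional expectations, and let $\Phi^n$ choose a point in each cell. Then $(\Pi^nP_\tau\Pi^n-1)/\tau$ generates a reversible chain on the cells of positive mass. We have $\Pi^n\to1$ strongly. Also $\psi^n\to\psi$ in $L^2(\pi)$, when $\psi^n$ is viewed as a step function. So the two-time laws of these chains converge to those of $\exp(t(P_\tau-1)/\tau)$.

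Third, consider a finite reversible chain with conductances $b_{vw}$. We build a graph with unit edges, $p_e=1$ and only Kirchhoff vertices.

* For each $b_{vw}>0$, join $v$ and $w$ by an edge with $a_e=b_{vw}$ and $m_e\to0$.
* At each $v$, attach a pendant edge with $a_e\to\infty$ and with $m_e$ tending to the mass of $v$.

By Theorem 9, the limit measure sits on the original vertices, and the limit form is $\sum b_{vw}(f_v-f_w)^2$. Compose $\Phi$ with a nearest-vertex map, which is continuous at the vertices. This gives convergence to the chain. By (17), the dissipation potentials of these graphs are quadratic. ∎

### 6.3 The Dirichlet-to-Neumann limit

Let $\Omega$ be a smooth bounded connected domain with boundary $\Gamma$. Let $p\in C^1(\bar\Omega)$ and $\omega\in C(\Gamma)$ be positive. The model of [HPeS] is the system on $\bar\Omega\sqcup\Gamma$ with measure $Z_\varepsilon^{-1}(\varepsilon p\,dx+\omega\,dS)$ and form
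$$\mathcal E^\varepsilon(f,\bar f)=\frac1{Z_\varepsilon}\Big[\int_\Omega|\nabla f|^2p\,dx+\frac1{\sqrt\varepsilon}\int_\Gamma(\operatorname{tr}f-\bar f)^2\sqrt{p\omega}\,dS\Big].$$
Let $U\bar f$ be the extension of $\bar f$ with $\operatorname{div}(p\nabla U\bar f)=0$. We claim that the Mosco limit is
$$\mathcal E(\bar f)=\frac1{Z_0}\int_\Omega|\nabla U\bar f|^2p\,dx,\qquad\mathcal F=H^{1/2}(\Gamma).$$

Along a weakly convergent sequence of bounded energy, $\operatorname{tr}f^\varepsilon-\bar f^\varepsilon\to0$ in $L^2(\Gamma)$. So $f^\varepsilon$ is bounded in $H^1(\Omega)$, and its weak limit points have trace $\bar f$. Dirichlet's principle then gives the lower bound. The constant sequence $(U\bar f,\bar f)$ is a recovery sequence.

Theorems 1 and 2 now give EDP convergence with no bounds on the densities, together with the chain-rule inequality and uniqueness for the limit. The limit potential, which [HPeS] describes through a cell problem for bounded densities, is explicit:
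$$\mathcal R^*(g^2\pi,\xi)=\frac2{Z_0}\int_\Omega\Big(|\nabla Ug|^2-\nabla U(ge^{\xi/2})\cdot\nabla U(ge^{-\xi/2})\Big)p\,dx .$$

### 6.4 Singular jump kernels

Let $\mathcal E(f)=\frac12\iint(\bar\nabla f)^2\,\pi(dx)\kappa(x,dy)$ for a reversible kernel $\kappa$. Take any dense, closed, Markovian domain that contains the constants. Theorem 1 and Proposition 8 give existence, uniqueness and the chain-rule inequality for the cosh structure, for all initial data of finite entropy. The continuity equation is tested against multipliers.

For the Boltzmann entropy and cosh dissipation, this removes both restrictions left open in [HRT]: bounded densities and the maximal domain.

### 6.5 Invariance principles

By Theorem 2(b), convergence of the two-time laws of stationary reversible processes to those of a system already implies EDP convergence. This applies, for example, to periodic homogenisation on a torus. It also applies to random walks that approximate Brownian motion on the Sierpiński gasket, where there is no carré du champ with respect to the invariant measure.
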